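\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Thresholds for Teams: $\exists\mathbb{R}$-Completeness of Concurrent Parity and Mean-Payoff Team Games, and Decidability of IRATL}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Thresholds for Teams}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and verification}
\keywords{Concurrent games, teams, optimal strategies, existential theory of the reals}

\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\Crit}{\mathsf{Crit}}
\newcommand{\Sus}{\mathsf{Sus}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ER}{\exists\RR}
\newcommand{\PER}{\mathsf{P}^{\ER}}
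\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RG}{\mathcal{R}}
\newcommand{\CG}{\mathcal{C}}
\newcommand{\team}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\subp}[1]{\subparagraph*{#1.}}

\begin{document}
\maketitle

\begin{abstract}
We settle the complexity of exact threshold questions for teams without shared randomness.

We consider concurrent stochastic games on finite graphs, in which several players randomise independently against a common opponent. The team may have no optimal strategy. It may also have a hyperoptimal one, which earns strictly more than the max-min value against every response. Knowing the value is therefore not enough to know which thresholds the team can guarantee.

We prove that deciding whether the team can guarantee an expected payoff of at least $\alpha$, or of more than $\alpha$, is $\ER$-complete, both for parity objectives and for mean payoffs. So are the two comparisons of the value with $\alpha$. The upper bounds rest on a characterisation of optimality and hyperoptimality that uses neither convexity nor the minimax theorem.

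As a consequence, model checking Individually Randomised ATL (IRATL), whose decidability was open, is $\PER$-complete, and hence in $\PSPACE$. It remains decidable with arbitrary LTL objectives.
\end{abstract}

\subp{AI disclosure}
The proofs and the text of this paper were produced by an AI system.

\section{Introduction}\label{sec:intro}

Concurrent games model reactive systems whose components act simultaneously. When several components pursue the same goal, they are usually merged into one player. For randomised strategies, this gives them a common source of randomness that is hidden from the environment. Distributed systems often have no such resource, and \emph{team games}~\cite{dAF03,RandAlone} model its absence.

\subp{The model}
At each round, every member of the \emph{team} draws an action independently of the others, and an \emph{opponent} selects an action at the same time. These actions determine the distribution of the next state. Strategies may depend on the whole sequence of states visited so far. The \emph{value} $v$ is the supremum, over team strategies, of the worst-case expected payoff. We consider \emph{parity payoffs}, which cover $\omega$-regular objectives and recursive games, and \emph{mean payoffs}. A team of size one gives the usual two-player game.

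\subp{Quantitative problems}
Asadi, Brice, and Henzinger~\cite{Hyper} distinguish four questions about a game and a rational threshold $\alpha$.
\begin{enumerate}
\item\label{pb:sv} \emph{Strict value problem:} do we have $v>\alpha$?
\item\label{pb:ss} \emph{Strict strategy problem:} does some team strategy earn more than $\alpha$ against every response?
\item\label{pb:ns} \emph{Non-strict strategy problem:} does some team strategy earn at least $\alpha$ against every response?
\item\label{pb:nv} \emph{Non-strict value problem:} do we have $v\geq\alpha$?
\end{enumerate}
The answers can differ only when $\alpha=v$. Problem~\ref{pb:ns} then asks for an \emph{optimal} strategy, and Problem~\ref{pb:ss} for what they call a \emph{hyperoptimal} one. They solve Problem~\ref{pb:ss} for two-player recursive games that are absorbing or have non-positive rewards.

\subp{A logic for teams}
One motivation for that work is the logic IRATL~\cite{RandAlone}, which extends ATL~\cite{ATL} with statements such as ``this coalition, randomising independently, can stay safe with probability more than $\alpha$''. The qualitative fragment is $\mathsf{P}^{\mathsf{NP}}$-complete~\cite{LimitSure}, and strict thresholds for reachability are $\mathsf{NP}$-hard and in $\ER$~\cite{RandAlone}. Decidability of the full logic is stated as open in~\cite{Hyper}.

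\subp{An example}
The following variant of the hide-or-run game~\cite{dAHK07} shows what changes for teams. Two agents each choose to wait ($\mathsf W$) or to throw ($\mathsf T$), while the opponent hides or runs. The entries are terminal payoffs, and looping forever pays $0$.
\begin{center}
\begin{tabular}{c|c|c|}
 & hide & run\\ \hline
$\mathsf{WW}$ & loop & $-1$\\ \hline
$\mathsf{TT}$ & $-1$ & $0$\\ \hline
$\mathsf{WT}$ or $\mathsf{TW}$ & $-2$ & $-2$\\ \hline
\end{tabular}
\end{center}
With shared randomness, the agents avoid the last row. The value is $-1$, and throwing with probability $2^{-n-2}$ at round $n$ is hyperoptimal~\cite{Hyper}. Without shared randomness, the value is still $-1$, since the agents can always wait. However, an optimal strategy cannot risk a disagreement at the first round, so its first move is deterministic. The opponent can then end the game at once with payoff $-1$. Thus, the two games have the same values, but only one has a hyperoptimal strategy.

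\subp{The loss of convexity}
In two-player games, the mixed actions that preserve the value form a polytope. The hyperoptimal strategies of~\cite{Hyper} use a secret coin to choose between a relative interior point of that polytope and a second point. For a team, the polytope becomes a semi-algebraic set, which may be curved or disconnected, and the secret coin is precisely what is missing. The minimax theorem fails as well.

\subsection{Contribution and technical overview}

Our main result is that \emph{all four problems are $\ER$-complete for team games with parity payoffs or mean payoffs} (\Cref{thm:main}). We deduce that \emph{model checking IRATL is $\PER$-complete}, and that its extension to LTL objectives is decidable (\Cref{thm:iratl}).

\subp{Menu games (\Cref{sec:menu})}
Since the opponent responds to a known strategy, he knows the team's mixed action at every round. We therefore view the team as offering a finite menu of distributions, from which the opponent picks one. We allow any semi-algebraic family of menus, because our auxiliary games are neither compact nor continuous. We show that their values are iterated limits of discounted values (\Cref{thm:value}).

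\subp{Optimal and hyperoptimal strategies (\Cref{sec:char})}
Against a value-preserving mixed action, an opponent action is \emph{critical} if it concedes nothing. When the team sees a state that no critical action can produce, it is \emph{released}: the opponent has conceded something, so near-optimal play now suffices. This gives a first family of menu games, whose values tell where optimal strategies exist. A second family, where only critical actions are allowed, tells where hyperoptimal strategies exist (\Cref{thm:char}). Instead of mixing two strategies secretly, the team switches from one to the other at a public stopping time.

\subp{Complexity (\Cref{sec:complexity,sec:iratl})}
The auxiliary games depend discontinuously on the exact value vector. Guessing a strategy of a discounted game, however, certifies only an approximate lower bound on that vector. We close this gap with certificates that are defined by closed conditions and remain sound when the values are underestimated. This gives an existential sentence with a tower of infinitesimals, which we remove by repeated squaring.

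\subp{A discussion of these results}
For two players, our results extend the $\ER$ bound of~\cite{Hyper} to all recursive, parity, and limit-average games, for both strategy problems. Our lower bounds need a team of size two, so the exact complexity of the two-player case remains open. So does the exact complexity of the logic with LTL objectives.

\subsection{Related works}

For two players, Asadi and Chatterjee~\cite{AC26} place the value problem for limit-average games in $\ER\cap\mathsf{co}\text{-}\ER$, and discuss extensions to $\omega$-regular objectives. Optimal strategies were studied through restrictions to value-preserving actions by Flesch, Thuijsman, and Vrieze~\cite{FTV98}, and by Bordais, Bouyer, and Le~Roux~\cite{BBL22,BBL23}, who identify the states of a reachability game that admit one. Our constraints and critical actions, and \Cref{lm:continuations}, are adapted from~\cite{Hyper}.

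\Cref{sec:menu} combines known ideas, in a generality that we need. Iterated discounting for parity objectives is due to de Alfaro, Henzinger, and Majumdar~\cite{dAHM03}, and priority mean payoffs to Gimbert and Zielonka~\cite{GZ10}. Functions on histories as certificates, and the closed sets that they define, come from Martin~\cite{Martin98}. We build them with the counter of Mertens and Neyman~\cite{MN81}, which rests on the semi-algebraic approach of Bewley and Kohlberg~\cite{BK76}, and which Neyman~\cite{Neyman03} applied to independently randomising players. The restart argument in \Cref{lm:attain} is standard~\cite{GH10,KMSW17}.

Hardness for $\ER$ is known for the max-min value of one-shot team games~\cite{Hansen19,Dicey}, so the substance of \Cref{thm:main} is its upper bound. We include a reduction because we reuse it for IRATL, where we nest it in the manner of the $\mathsf{P}^{\mathsf{NP}}$-hardness proofs for ATL~\cite{LMO08}. Quantifiers over infinitesimals were studied by B\"urgisser and Cucker~\cite{BC09}.

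\section{Definitions}\label{sec:defs}

\subsection{Probabilities}

We write $\Dist(S)$ for the set of distributions over a finite set $S$, and $\Supp(p)$ for the support of $p\in\Dist(S)$. For $Y\subseteq S$ and $u\in\RR^S$, we let $p(Y)=\sum_{t\in Y}p(t)$ and $p\cdot u=\sum_t p(t)u_t$. Vectors are compared coordinatewise, and $\|\cdot\|$ is the maximum norm.

\subsection{Games}

\begin{definition}[Team game]
A \emph{team game} $\GG$ consists of:
\begin{itemize}
\item a finite set $S$ of states, with an initial state $s_0$;
\item finite nonempty action sets $A_1,\dots,A_k$ for the team members, and $B$ for the opponent;
\item a transition function $\delta:S\times A\times B\to\Dist(S)$, where $A=A_1\times\dots\times A_k$;
\item priorities $c:S\to\{1,\dots,d\}$ and rewards $r\in[0,1]^S$.
\end{itemize}
\end{definition}

In decision problems, $\delta$ is given as a table, all numbers are rationals in binary, and $d\leq|S|$. Other ranges of rewards are handled by rescaling. Nothing below changes if action sets depend on the state.

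A \emph{play} is an infinite sequence of states, and a \emph{history} is a nonempty finite one. A history $h$ has last state $\last(h)$ and $|h|$ transitions. Given a play $\pi$, let $j$ be the largest priority occurring infinitely often, and let $t_1,t_2,\dots$ be the successive states of priority $j$ in $\pi$. We set
\[
\underline\mu(\pi)=\liminf_n\frac1n\sum_{i=1}^n r_{t_i},
\qquad
\overline\mu(\pi)=\limsup_n\frac1n\sum_{i=1}^n r_{t_i}.
\]
The \emph{payoff} $\mu$ is either of these two functions, and our results hold for both choices. Both are \emph{prefix-independent}: deleting a finite prefix of the play does not change them.

We speak of a \emph{mean payoff} when $c$ is constant, and of a \emph{parity payoff} when $c$ is injective. In the latter case, the payoff is the reward of the highest-priority state visited infinitely often. A classical parity objective is obtained by giving reward $1$ to even priorities, reward $0$ to odd ones, and then breaking ties between priorities. A recursive game is obtained by giving the same reward to all non-absorbing states.

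\subsection{Strategies and value}

Let $X\subseteq\Dist(A)$ be the compact set of product distributions, which we call \emph{mixed actions}. For $x\in X$, we write $\delta(s,x,b)=\sum_a x(a)\delta(s,a,b)$. A \emph{team strategy} $\sigma$ maps histories to $X$, and an \emph{opponent strategy} $\tau$ maps histories to $\Dist(B)$. From a given state, they define a probability measure $\prob_{\sigma\tau}$ on plays, with expectation $\expec_{\sigma\tau}$. We write $S_n$ and $H_n$ for the state and the history at round $n\geq0$.

\begin{definition}[Value, optimality, hyperoptimality]
The \emph{value} of a state $s$ is $v_s=\sup_\sigma\inf_\tau\expec_{\sigma\tau}(\mu)$, where plays start in $s$. A strategy $\sigma$ is \emph{optimal} from $s$ if $\expec_{\sigma\tau}(\mu)\geq v_s$ for all $\tau$, and \emph{hyperoptimal} if $\expec_{\sigma\tau}(\mu)>v_s$ for all $\tau$.
\end{definition}

From now on, $v$ denotes the vector of values, and the four problems concern the state $s_0$.

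Histories contain only states, as in~\cite{RandAlone,LimitSure}. Games where actions are observed, as in~\cite{Hyper}, reduce to this model in polynomial time, by storing the last action profile in the state. A single opponent also suffices. Indeed, every $\tau$ is a mixture of deterministic strategies, obtained by drawing an action for each history in advance, and several independent opponents can jointly play any deterministic strategy.

\subsection{Real algebra}

A set or function is \emph{semi-algebraic} if it is first-order definable in the ordered field $\RR$, with real parameters. The class $\ER$ consists of the problems that reduce in polynomial time to the truth of existential sentences with integer coefficients. It is contained in $\PSPACE$~\cite{Canny88}. We use two standard facts.
\begin{description}
\item[(F1)] A bounded semi-algebraic function $f:(0,1)\to\RR$ has a convergent Puiseux expansion near $0$~\cite{NeymanTools}. Hence, it has a limit at $0$, and $f'(\lambda)=O(\lambda^{\kappa-1})$ for some $\kappa>0$.
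\item[(F2)] An existential formula of size $n$, with integer coefficients and bounded degree, is equivalent to a quantifier-free formula whose polynomials have integer coefficients, and whose degrees and coefficient bit-lengths are at most $2^{\mathrm{poly}(n)}$~\cite[Theorem~14.16]{BPR06}.
\end{description}

We write $\HH e\;\psi$ for ``$\psi$ holds for all sufficiently small $e>0$''. The prefix $\HH e_1,\dots,e_l$ abbreviates $\HH e_1\cdots\HH e_l$, so each variable is small in terms of the previous ones. For a vector $\lambda=(\lambda_1,\dots,\lambda_d)$ indexed by priorities, $\HH\lambda$ means $\HH\lambda_d,\dots,\lambda_1$. A semi-algebraic subset of $\RR$ is a finite union of points and intervals. Therefore, on semi-algebraic predicates, $\HH$ commutes with finite conjunctions and disjunctions.

\section{Menu Games}\label{sec:menu}

\subsection{Menus and discounted values}

\begin{definition}[Menu game]
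A \emph{menu game} has a finite set $S$ of states, priorities $c:S\to\{1,\dots,d\}$, and rewards $r\in[-1,1]^S$. Each state $s$ has a nonempty set $M_s$ of \emph{moves}, and each move $x\in M_s$ has a finite nonempty \emph{menu} $\Delta(s,x)\subseteq\Dist(S)$. We require the following operator $F:\RR^S\to\RR^S$ to be semi-algebraic:
\[
F_s(u)=\sup_{x\in M_s}\ \min_{p\in\Delta(s,x)}p\cdot u.
\]
\end{definition}

A strategy $\sigma$ selects a move $\sigma(h)\in M_{\last(h)}$ after each history $h$. A \emph{response} to $\sigma$ selects the distribution of the next state in the convex hull of $\Delta(\last(h),\sigma(h))$. Payoffs and values are defined as before. A team game is the menu game with $M_s=X$ and $\Delta(s,x)=\{\delta(s,x,b)\mid b\in B\}$.

The operator $F$ is monotone and positively homogeneous, and commutes with the addition of a constant. It is therefore nonexpansive. For $\lambda\in(0,1)^d$, the \emph{discounted value} $v^\lambda\in[-1,1]^S$ is the unique solution of
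\begin{equation}\label{eq:disc}
v^\lambda_s=\lambda_{c(s)}r_s+(1-\lambda_{c(s)})F_s(v^\lambda)\qquad(s\in S).
\end{equation}

\begin{theorem}\label{thm:value}
A menu game has the same value vector $v$ for $\underline\mu$ and for $\overline\mu$. For every $\epsilon>0$, we have $\HH\lambda\;\|v^\lambda-v\|\leq\epsilon$.
\end{theorem}

We first construct the limit of the discounted values, and then show that it is the value.

\subsection{The iterated limit}

Let $C_j=c^{-1}(j)$. For $u\in[-1,1]^S$ and $y\in[-1,1]^{C_j}$, let $u[y]$ be the vector $u$ with its coordinates in $C_j$ replaced by $y$. We define maps $\Phi_0,\dots,\Phi_d$ from $[-1,1]^S$ to itself. Intuitively, $\Phi_j(u)$ is the value when the game stops, with payoff $u_t$, at the first state $t$ of priority larger than $j$.

Let $\Phi_0$ be the identity. Given $\Phi_{j-1}$ and $u$, define
\[
G_t(y)=F_t\bigl(\Phi_{j-1}(u[y])\bigr)\qquad(t\in C_j).
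\]
For $\ell\in(0,1)$, let $y(\ell)$ be the fixed point of the contraction $y\mapsto\ell r+(1-\ell)G(y)$ on $[-1,1]^{C_j}$. By (F1), it has a limit $y(0)$ as $\ell\to0$. We set $\Phi_j(u)=\Phi_{j-1}(u[y(0)])$.

This definition is justified by induction, since each $\Phi_j$ is semi-algebraic and nonexpansive. Indeed, fixed points and limits are first-order definable. Moreover, the fixed points $y,y'$ associated with two vectors $u,u'$ satisfy $\|y-y'\|\leq(1-\ell)\max(\|y-y'\|,\|u-u'\|)$, hence $\|y-y'\|\leq\|u-u'\|$. Note also that $\Phi_j(u)_t=u_t$ when $c(t)>j$. We write $v^*=\Phi_d(0)$.

\begin{lemma}\label{lm:limit}
For every $\epsilon>0$, we have $\HH\lambda\;\|v^\lambda-v^*\|\leq\epsilon$.
\end{lemma}

\begin{proof}
Let $V_j(u)$ be the unique vector that satisfies \eqref{eq:disc} at the states of priority at most $j$ and equals $u$ elsewhere. It depends on $\lambda_1,\dots,\lambda_j$, and it is nonexpansive in $u$ by the argument above. We prove by induction on $j$ that, for all $u$ and $\epsilon$,
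\[
\HH\lambda_j,\dots,\lambda_1\quad\|V_j(u)-\Phi_j(u)\|\leq\epsilon.
\]
The case $j=0$ is trivial, and the case $j=d$ is the lemma.

Take $\lambda_j$ small enough that $y=y(\lambda_j)$ satisfies $\|y-y(0)\|\leq\epsilon/3$. By induction, we have
\[
\HH\lambda_{j-1},\dots,\lambda_1\quad\|V_{j-1}(u[y])-\Phi_{j-1}(u[y])\|\leq\lambda_j\epsilon/3.
\]
Assume this inequality, and let $y'$ be the restriction of $V_j(u)$ to $C_j$. Then $V_j(u)=V_{j-1}(u[y'])$, and $y'$ is the fixed point of $y''\mapsto\lambda_jr+(1-\lambda_j)F(V_{j-1}(u[y'']))$, restricted to $C_j$. That map is a $(1-\lambda_j)$-contraction and moves $y$ by at most $\lambda_j\epsilon/3$. Hence, $\|y'-y\|\leq\epsilon/3$. The triangle inequality gives $\|V_{j-1}(u[y'])-\Phi_{j-1}(u[y(0)])\|\leq\epsilon$.
\end{proof}

\subsection{Certificates}

A \emph{$j$-history} is a history in which every state, except possibly the last, has priority at most $j$. For a function $w$ on histories, we write $w(h\,\cdot)$ for the vector $(w(ht))_{t\in S}$. Limits of $w$ along a play are taken over the prefixes of that play.

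\begin{lemma}\label{lm:cert}
Let $0\leq j\leq d$, $u\in[-1,1]^S$, $s\in S$, and $\epsilon>0$. There is a real function $w$ on the $j$-histories from $s$ such that:
\begin{enumerate}
\item\label{c:a} $w(s)\geq\Phi_j(u)_s-\epsilon$, and $w(h)\leq\Phi_j(u)_{\last(h)}$ for every $h$;
\item\label{c:b} $w(h)\leq F_{\last(h)}(w(h\,\cdot))$ whenever $c(\last(h))\leq j$;
\item\label{c:c} $\liminf w\leq\underline\mu$ along every play from $s$ whose priorities are all at most $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, take $w(s)=u_s$. Let $j\geq1$ and $\epsilon<1$. It suffices to construct $w$ with initial error $6\epsilon$.

\subp{The counter}
Let $z(\ell)=G(y(\ell))$. Then $y(\ell)=z(\ell)+\ell(r-z(\ell))$, so $z(\ell)$ tends to $y(0)$. By (F1), choose $\kappa>0$ with $\|z'(\ell)\|=O(\ell^{\kappa-1})$. For real $m>1$ and $t\in C_j$, let
\[
\ell(m)=m^{-1-\kappa},\qquad \phi(m)=m^{-\kappa}/\kappa,\qquad Q_t(m)=z_t(\ell(m))-\phi(m).
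\]
As $m\to\infty$, the derivative of $z_t(\ell(m))$ is $O(m^{-1-\kappa-\kappa^2})$, while $\phi'(m)=-\ell(m)$. Thus, $Q_t'(m)=\ell(m)(1+o(1))$. Uniformly for $|m'-m|\leq4$, we obtain
\[
Q_t(m')=Q_t(m)+\ell(m)\bigl(m'-m+o(1)\bigr).
\]
If in addition $m'-m\geq r_t-y_t(0)+2\epsilon$, this gives
\[
Q_t(m')\geq y_t(\ell(m))-\phi(m)+\ell(m)\bigl(z_t(\ell(m))-y_t(0)+2\epsilon+o(1)\bigr).
\]
We can therefore fix $m_0>5$ such that, for all $m\geq m_0$, all $t\in C_j$, and all such $m'$,
\begin{equation}\label{eq:key}
Q_t(m')\geq y_t(\ell(m))-\phi(m)+\epsilon\ell(m).
\end{equation}
We also require $\phi(m)\leq\epsilon$ and $\|y(\ell(m))-y(0)\|\leq\epsilon$ for all $m\geq m_0$.

\subp{The construction}
Along a history or play, let $t_1,t_2,\dots$ be the successive states of priority $j$. Cutting just after each of them divides it into phases: phase $0$ starts with $s$, and phase $i$ ends with $t_{i+1}$, if that state exists. Define
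\begin{align*}
m_i&=\max\bigl(m_0,\ m_{i-1}+r_{t_i}-y_{t_i}(0)+2\epsilon\bigr)\quad(i\geq1),\\
\ell_i&=\ell(m_i),\qquad
\beta_i=3\epsilon+\phi(m_i)+\frac\epsilon2\sum_{n<i}\ell_n.
\end{align*}
Then \eqref{eq:key} applies to $(m,m',t)=(m_i,m_{i+1},t_{i+1})$.

Let $w_i$ be given by the induction hypothesis for the vector $u[y(\ell_i)]$ and the first state of phase $i$, with error $\epsilon$ if $i=0$, and $\epsilon\ell_{i-1}/2$ otherwise. If a $j$-history $h$ ends in phase $i$, its part $h'$ in that phase is a $(j-1)$-history. We set
\[
w(h)=w_i(h')-\beta_i.
\]

\subp{Property~\ref{c:a}}
The vector $\Phi_{j-1}(u[y(\ell_i)])$ is within $\epsilon$ of $\Phi_j(u)$. Since $\beta_0\leq4\epsilon$ and $\beta_i\geq3\epsilon$, we get $w(s)\geq\Phi_j(u)_s-6\epsilon$ and
\begin{equation}\label{eq:margin}
w(h)\leq\Phi_j(u)_{\last(h)}-2\epsilon.
\end{equation}

\subp{Property~\ref{c:b}}
If $c(\last(h))<j$, the property is inherited from $w_i$. Otherwise, $h$ ends phase $i$ at $t=t_{i+1}$, and $w(h)\leq y_t(\ell_i)-\beta_i$. The next state starts phase $i+1$. By the initial bound on $w_{i+1}$, and then by \eqref{eq:key},
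\begin{align*}
F_t(w(h\,\cdot))&\geq z_t(\ell_{i+1})-\epsilon\ell_i/2-\beta_{i+1}\\
&=Q_t(m_{i+1})+\phi(m_i)-\epsilon\ell_i-\beta_i\\
&\geq y_t(\ell_i)-\beta_i.
\end{align*}

\subp{Property~\ref{c:c}}
If the play has a last phase, the property follows from the induction hypothesis and prefix-independence. If $m_i=m_0$ for infinitely many $i$, then $\beta_i\to\infty$ and $w\to-\infty$. In the remaining case, we eventually have $m_i-m_{i-1}=r_{t_i}-y_{t_i}(0)+2\epsilon$. Since $m_i\geq m_0$, the partial sums of the right-hand side are bounded below. Hence,
\[
\underline\mu\geq\liminf_i y_{t_i}(0)-2\epsilon\geq\liminf w,
\]
where the last inequality uses \eqref{eq:margin} and $\Phi_j(u)_{t_i}=y_{t_i}(0)$.
\end{proof}

We now turn these functions into strategies and responses.

\begin{lemma}\label{lm:mart}
For every state $s$ and every $\epsilon>0$, there are bounded functions $W\leq1$ and $W'\geq-1$ on the histories from $s$ with the following properties.
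\begin{enumerate}
\item We have $W(s)\geq v^*_s-\epsilon$, and $\liminf W\leq\underline\mu$ along every play. Some strategy makes $W(H_n)$ a submartingale against every response.
\item We have $W'(s)\leq v^*_s+\epsilon$, and $\limsup W'\geq\overline\mu$ along every play. Every strategy has a response that makes $W'(H_n)$ a supermartingale.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \Cref{lm:cert} with $j=d$, $u=0$, and error $\epsilon/2$. Replacing $w$ by $\max(w,-1)$ preserves its three properties, so we may assume $|w|\leq1$. Let $W(h)=w(h)-\epsilon2^{-|h|-1}$. Then $W(h)<F_{\last(h)}(W(h\,\cdot))$. Hence, some move satisfies $p\cdot W(h\,\cdot)\geq W(h)$ for every $p$ in its menu, and the strategy plays that move.

The construction of $\Phi_j$ and the proof of \Cref{lm:cert} use only the properties of $F$ listed above. They therefore apply to the operator $u\mapsto-F(-u)$ with rewards $-r$, whose limit vector is $-v^*$. Negating the resulting function, truncated as before, gives $W'$ with the required bounds and with $W'(h)\geq F_{\last(h)}(W'(h\,\cdot))$. Thus, every menu at $\last(h)$ contains some $p$ with $p\cdot W'(h\,\cdot)\leq W'(h)$, and the response selects it.
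\end{proof}

\begin{proof}[Proof of \Cref{thm:value}]
Bounded submartingales and supermartingales converge almost surely. By \Cref{lm:mart}, some strategy ensures $\expec(\underline\mu)\geq v^*_s-\epsilon$, and every strategy has a response with $\expec(\overline\mu)\leq v^*_s+\epsilon$. Both values therefore equal $v^*_s$, and \Cref{lm:limit} concludes.
\end{proof}

\subsection{From expectations to probabilities}

A \emph{tree} from $s$ is a nonempty prefix-closed set $K$ of histories from $s$. A play \emph{stays in} $K$ if all its prefixes belong to $K$.

\begin{lemma}\label{lm:tree}
Let $s$ be a state of a menu game, and let $a\in\RR$.
\begin{enumerate}
\item If $v_s>a$, there are a tree $K$ from $s$ and $\rho>0$ such that every play staying in $K$ has $\underline\mu>a$, and some strategy stays in $K$ with probability at least $\rho$ against every response.
\item If $v_s<a$, there are a tree $K$ from $s$ and $\rho>0$ such that every play staying in $K$ has $\overline\mu<a$, and every strategy has a response that stays in $K$ with probability at least $\rho$.
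\end{enumerate}
\end{lemma}

\begin{proof}
Take $W$ from \Cref{lm:mart} and a number $a'$ with $W(s)>a'>a$. Let $K$ consist of the histories all of whose prefixes satisfy $W\geq a'$. A play staying in $K$ has $\underline\mu\geq a'$. If $q$ is the probability of staying in $K$, optional stopping gives $W(s)\leq q+(1-q)a'$. We can thus take $\rho=(W(s)-a')/(1-a')$. The second statement follows symmetrically from $W'$.
\end{proof}

\begin{lemma}\label{lm:attain}
Consider a menu game with a parity payoff or a mean payoff.
\begin{enumerate}
\item If all values are non-negative, then from every state, some strategy ensures $\underline\mu\geq0$ almost surely against every response.
\item If all values are non-positive, then from every state, every strategy has a response that ensures $\overline\mu\leq0$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the two kinds of payoff separately.

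\subp{Parity payoffs}
Choose $a<0$ such that no reward lies in $(a,0)$, and apply \Cref{lm:tree} at every state. The team follows the resulting strategy, and restarts from the current state whenever it leaves the current tree. Each attempt lasts forever with conditional probability bounded away from $0$. Almost surely, some attempt does, and then the payoff exceeds $a$ and is non-negative. The second statement is obtained by restarting responses in the same way.

\subp{Mean payoffs}
There is now a single discount factor. For $n\geq1$, let $\ell_n=2^{-1-\lfloor\log_2n\rfloor/4}$, let $f_n$ be the corresponding discounted value, and let $g_n=(1-\ell_n)f_n/\ell_n$. Then $f_n\to v$ and $\|g_n\|\leq2n^{1/4}$, and \eqref{eq:disc} reads $f_n+g_n=r+F(g_n)$. At round $n$, the team plays a move that attains $F_{S_n}(g_n)$ up to $1/n$. Against every response, we get
\[
r_{S_n}\geq f_n(S_n)-\frac1n+\bigl(g_n(S_n)-g_n(S_{n+1})\bigr)+\xi_n,
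\]
where $\xi_n=g_n(S_{n+1})-\expec(g_n(S_{n+1})\mid H_n)$.

Sum these inequalities over $1\leq n\leq T$. The bracketed terms telescope on each dyadic block, so their sum is $O(T^{1/4})$. The martingale $\sum_n\xi_n/n$ is bounded in $L^2$, so Kronecker's lemma gives $\sum_{n\leq T}\xi_n=o(T)$ almost surely. Hence, $\underline\mu\geq\min_sv_s\geq0$ almost surely.

For the second statement, the response minimises $p\cdot g_n$ over the menu. The displayed inequality is then reversed, without the term $1/n$, and $\overline\mu\leq\max_sv_s\leq0$ almost surely.
\end{proof}

\section{Optimal and Hyperoptimal Strategies}\label{sec:char}

In this section, we fix a team game $\GG$ with a parity payoff or a mean payoff.

\subsection{Critical actions and release}

Taking limits in \eqref{eq:disc} gives $v=F(v)$. For a state $s$ and a mixed action $x$, define
\begin{align*}
\cons_{s,b}(x)&=\delta(s,x,b)\cdot v-v_s,\\
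\Crit(s,x)&=\{b\in B\mid\cons_{s,b}(x)=0\},\\
D(s,x)&=\textstyle\bigcup_{b\in\Crit(s,x)}\Supp(\delta(s,x,b)).
\end{align*}
The elements of $\Crit(s,x)$ are the \emph{critical actions}. For $Y\subseteq S$, let
\[
P_s(Y)=\{x\in X\mid D(s,x)\subseteq Y\text{ and }\cons_{s,b}(x)\geq0\text{ for all }b\}.
\]
Since $v=F(v)$, every $x\in P_s(Y)$ has at least one critical action.

Fix a team strategy $\sigma$. A history $t_0\dots t_n$ is \emph{binding} if $t_{i+1}\in D(t_i,\sigma(t_0\dots t_i))$ for all $i<n$. The \emph{release time} $N$ is the first round at which the history is not binding, with $N=\infty$ if there is none. We call $\sigma$ a \emph{$Y$-strategy} from $s\in Y$ if $\sigma(h)\in P_{\last(h)}(Y)$ for every binding history $h$ from $s$. Such histories then remain in $Y$.

Under a $Y$-strategy and any $\tau$, the process $v_{S_{\min(n,N)}}$ is a submartingale with finitely many possible values. Almost surely, it is therefore eventually constant. Its limit $V_\infty$ satisfies
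\begin{equation}\label{eq:drift}
\expec_{\sigma\tau}(V_\infty)=v_s+\sum_{h\text{ binding}}\prob_{\sigma\tau}(h)\sum_{b\in B}\tau(h)(b)\cdot\cons_{\last(h),b}(\sigma(h)).
\end{equation}
We call $\tau$ \emph{critical} against $\sigma$ if it plays only critical actions at the binding histories of positive probability. In that case, $N=\infty$ almost surely and $\expec_{\sigma\tau}(V_\infty)=v_s$.

Finally, let $\underline\nu$ and $\overline\nu$ be the payoffs defined from the shifted rewards $r-v$. Almost surely on the event $N=\infty$, we have
\begin{equation}\label{eq:shift}
\underline\mu=V_\infty+\underline\nu\qquad\text{and}\qquad\overline\mu=V_\infty+\overline\nu.
\end{equation}

Let $Y^*$ be the set of states from which the team has an optimal strategy.

\begin{lemma}\label{lm:continuations}
Every optimal strategy is a $Y^*$-strategy, and its continuation after every binding history is optimal.
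\end{lemma}

\begin{proof}
Let $\sigma$ be optimal, and let $g(h)\leq v_{\last(h)}$ be the worst-case expected payoff of its continuation after $h$. Write $t=\last(h)$ and $x=\sigma(h)$. The opponent can play any action $b$ and then respond almost optimally. By prefix-independence, we obtain
\[
g(h)\leq\delta(t,x,b)\cdot g(h\,\cdot)\leq\delta(t,x,b)\cdot v=v_t+\cons_{t,b}(x).
\]
Suppose that $g(h)=v_t$. Then all constraints are non-negative. For critical $b$, both inequalities are equalities, so $g(ht')=v_{t'}$ for every $t'\in D(t,x)$. In particular, $D(t,x)\subseteq Y^*$. The lemma follows by induction on the length of binding histories.
\end{proof}

\subsection{The auxiliary games}

Let $Y\subseteq S$ be such that $P_s(Y)\neq\emptyset$ for all $s\in Y$, and let $Z\subseteq Y$. We define two menu games. In both, the moves at a state $s$ are the elements of $P_s(Y)$, the reward of $s$ is $r_s-v_s$, and its priority is unchanged. Both have a new absorbing state $\top$ of reward $1$. It receives a new priority for parity payoffs, and the common priority for mean payoffs. Its discounted value is always $1$, so a discount factor used only at $\top$ plays no role.
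\begin{itemize}
\item The \emph{release game} $\RG(Y)$ has states $Y\cup\{\top\}$. For each $b\in B$, the menu of $x$ at $s$ contains the distribution $\delta(s,x,b)$, with all its mass outside $D(s,x)$ moved to $\top$.
\item The \emph{critical game} $\CG(Y,Z)$ has states $(Y\setminus Z)\cup\{\top\}$. For each $b\in\Crit(s,x)$, the menu of $x$ at $s$ contains $\delta(s,x,b)$ if $\delta(s,x,b)(Z)=0$, and the Dirac distribution on $\top$ otherwise.
\end{itemize}
Their operators are semi-algebraic, because the sets $\Crit(s,x)$ and $\Supp(\delta(s,x,b))$ are constant on the pieces of a finite semi-algebraic partition of $X$.

Up to their choices at non-binding histories, $Y$-strategies are exactly the strategies of $\RG(Y)$, and opponent strategies induce exactly the responses to them. The play of $\RG(Y)$ is obtained from that of $\GG$ by writing $\top$ from round $N$ onwards.

\begin{definition}[Sustainable set, ladder]
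A set $Y$ is \emph{sustainable} if $P_s(Y)\neq\emptyset$ for all $s\in Y$, and all values of $\RG(Y)$ are non-negative. A \emph{ladder} in $Y$ is a sequence $z_1,\dots,z_m$ of distinct states of $Y$ such that each $z_i$ has positive value in $\CG(Y,\{z_1,\dots,z_{i-1}\})$.
\end{definition}

\subsection{Safe strategies}

A $Y$-strategy $\sigma$ is \emph{safe} if, against every $\tau$, we almost surely have $N<\infty$ or $\underline\nu\geq0$. It is \emph{strictly safe} if, moreover, $\prob_{\sigma\tau}(\underline\nu>0)>0$ for every critical $\tau$.

\begin{lemma}\label{lm:lift}
If there is a safe $Y$-strategy from $s$, there is an optimal strategy from $s$. If there is a strictly safe one, there is a hyperoptimal strategy from $s$.
\end{lemma}

\begin{proof}
Let $\sigma$ be safe. For a binding history $h$, let $\eta(h)$ be the least positive number among the $\cons_{\last(h),b}(\sigma(h))$, or $1$ if there is none. We modify $\sigma$ after release, which affects neither kind of safety. If release occurs at the history $ht$, the team switches to a strategy that guarantees $v_t-\eta(h)/2$ from $t$.

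Fix $\tau$, and let $q(h)$ be the probability that $\tau(h)$ gives to non-critical actions. The inner sum in \eqref{eq:drift} is at least $q(h)\eta(h)$. Given $h$, the probability of release at the next round is at most $q(h)$. After such a release, the conditional expected payoff is at least $V_\infty-\eta(h)/2$. Using \eqref{eq:shift} on the event $N=\infty$, we obtain
\[
\expec_{\sigma\tau}(\mu)\geq v_s+\frac12\sum_{h\text{ binding}}\prob_{\sigma\tau}(h)\,q(h)\,\eta(h)+\expec_{\sigma\tau}\bigl(\underline\nu\cdot\mathbf 1_{\{N=\infty\}}\bigr).
\]
The last two terms are non-negative, so $\sigma$ is optimal. The first of them is positive if $\tau$ is not critical. The second is positive if $\tau$ is critical and $\sigma$ is strictly safe.
\end{proof}

\begin{lemma}\label{lm:ladder}
Let $Y$ be sustainable. There is a safe $Y$-strategy from every state of $Y$, and a strictly safe one from every state of a ladder in $Y$.
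\end{lemma}

\begin{proof}
The first assertion is \Cref{lm:attain}, applied to $\RG(Y)$. For the second, we use induction along a ladder $z_1,\dots,z_m$. Let $Z=\{z_1,\dots,z_{i-1}\}$. Applying \Cref{lm:tree} in $\CG(Y,Z)$, at $z_i$ and with $a=0$, gives a tree $K$ and a strategy $\sigma^\circ$.

We define a $Y$-strategy $\sigma$ from $z_i$ by its choices at binding histories. It follows $\sigma^\circ$ as long as the history belongs to $K$ and avoids $Z$. At the first binding history where this fails, it switches permanently: to a strictly safe strategy if the current state is in $Z$, and to a safe strategy otherwise.

A play with no release and no switch stays in $K$, so it has $\underline\nu>0$. This is a property of the sequence of states alone, and thus holds even if the opponent has played undetected non-critical actions. After a switch, the team plays safely. By prefix-independence, $\sigma$ is safe.

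Now let $\tau$ be critical. Suppose first that, with positive probability, the switch occurs at a state of $Z$. After a corresponding history of positive probability, the continuation of $\tau$ is critical against a strictly safe strategy. Hence, $\prob_{\sigma\tau}(\underline\nu>0)>0$.

Otherwise, consider a history $h$ of positive probability before the switch. Every action $b\in\Supp(\tau(h))$ is critical and satisfies $\delta(\last(h),\sigma^\circ(h),b)(Z)=0$. Thus, until it leaves $K$, the play has the same law as under some response to $\sigma^\circ$ in $\CG(Y,Z)$. It stays in $K$ with positive probability, and again $\prob_{\sigma\tau}(\underline\nu>0)>0$.
\end{proof}

\subsection{The characterisation}

\begin{theorem}\label{thm:char}
Let $s$ be a state of a team game with a parity payoff or a mean payoff.
\begin{enumerate}
\item The team has an optimal strategy from $s$ if and only if $s$ belongs to a sustainable set.
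\item The team has a hyperoptimal strategy from $s$ if and only if $s$ belongs to a ladder in a sustainable set.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are sufficient by \Cref{lm:lift,lm:ladder}. We prove that they are necessary.

\subp{From optimality to a sustainable set}
We show that $Y^*$ is sustainable. Let $\sigma$ be optimal from $s\in Y^*$. By \Cref{lm:continuations}, it is a $Y^*$-strategy, so $P_s(Y^*)\neq\emptyset$. By the same lemma, every $\tau$ gives $\expec_{\sigma\tau}(\mu\mid H_n)\geq v_{S_n}$ on the event $N>n$. By L\'evy's martingale convergence theorem, the left-hand side tends to $\mu$ almost surely. On the event $N=\infty$, we thus have $\mu\geq V_\infty$ almost surely, and $\overline\nu\geq0$ by \eqref{eq:shift}. On the event $N<\infty$, the payoff in $\RG(Y^*)$ is $1$. The value of $s$ in $\RG(Y^*)$ is therefore non-negative.

\subp{From hyperoptimality to a ladder}
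Take a ladder in $Y^*$, possibly empty, that cannot be extended, and let $Z$ be its set of states. It suffices to show that no optimal strategy $\sigma$ from a state $s\in Y^*\setminus Z$ is hyperoptimal.

By maximality, all states of $Y^*\setminus Z$ have non-positive value in $\CG(Y^*,Z)$. Hence, every menu at those states contains a distribution other than the Dirac distribution on $\top$. We delete $\top$, and delete that Dirac distribution from all menus. The discounted value of $\top$ is $1$, which is maximal, so the other discounted values still solve \eqref{eq:disc}. By \Cref{thm:value}, all values of the resulting menu game are non-positive.

The $Y^*$-strategy $\sigma$ defines a strategy of that game, in which only binding histories can occur. By \Cref{lm:attain}, it has a response ensuring $\overline\nu\leq0$ almost surely. This response is induced by a critical strategy $\tau$ of $\GG$. By \eqref{eq:drift} and \eqref{eq:shift}, we obtain $\expec_{\sigma\tau}(\mu)\leq\expec_{\sigma\tau}(V_\infty)=v_s$.
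\end{proof}

\section{Computational Complexity of the Threshold Problems}\label{sec:complexity}

\begin{theorem}\label{thm:main}
For team games with parity payoffs or mean payoffs, the strict and non-strict strategy problems and the strict and non-strict value problems are all $\ER$-complete.
\end{theorem}

\subsection{Removing infinitesimals}

\begin{lemma}\label{lm:inf}
There is a polynomial $f$ with the following property. Let $\psi(e_1,\dots,e_l)$ be an existential formula of size at most $n$, with integer coefficients and degree at most $4$. Let $m\geq f(n)$ and $L=2^m$. Then $\HH e_1,\dots,e_l\;\psi$ holds if and only if $\psi$ holds at $e_i=2^{-L^i}$. In particular, deciding such sentences is in $\ER$.
\end{lemma}

\begin{proof}
By (F2), we can choose $f\geq2$ so that $\psi$ has a quantifier-free equivalent with degrees and bit-lengths at most $L/2$. Consider a nonzero polynomial in that formula. Order its monomials by the exponent of $e_l$, then by that of $e_{l-1}$, and so on. Under the prefix $\HH e_1,\dots,e_l$, the polynomial has the sign of the coefficient of its least monomial.

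Substituting $e_i=t^{L^{i-1}}$ sends distinct monomials to distinct powers of $t$, in the same order. Divide by the lowest of these powers and let $t=2^{-L}$. The first term is a nonzero integer, and the others sum to at most $2^{L/2}\cdot2t<1$ in absolute value. The sign is therefore the same as above, which proves the equivalence. Finally, the numbers $2^{-L^i}$ are defined from $1/2$ by $lm$ squarings.
\end{proof}

\subsection{Certificates from lower bounds on the values}

Fix a menu game and a vector $\lambda$. For $g\in[-1,1]^S$, let $\hat g_s=\lambda_{c(s)}r_s+(1-\lambda_{c(s)})g_s$, which also lies in $[-1,1]$. We call $g$ a \emph{subsolution} if every state $s$ has a move $x_s$ with $g_s\leq p\cdot\hat g$ for all $p\in\Delta(s,x_s)$.

\begin{lemma}\label{lm:sub}
Every subsolution satisfies $\hat g\leq v^\lambda$. For every $\gamma>0$, some subsolution satisfies $\hat g\geq v^\lambda-\gamma$.
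\end{lemma}

\begin{proof}
A subsolution satisfies $g\leq F(\hat g)$. Thus, $\hat g$ lies below its image under the monotone contraction in \eqref{eq:disc}, and hence below its fixed point.

Conversely, let $g_s=\max(-1,F_s(v^\lambda)-\gamma)$ and $\ell=\min_j\lambda_j$. Then $\hat g\geq v^\lambda-(1-\ell)\gamma$. Choose $x_s$ attaining $F_s(v^\lambda)$ up to $\ell\gamma$. Every $p\in\Delta(s,x_s)$ satisfies $p\cdot\hat g\geq F_s(v^\lambda)-\gamma$ and $p\cdot\hat g\geq-1$.
\end{proof}

In the auxiliary games, we may always take $g_\top=1$, since raising that coordinate preserves subsolutions. We now describe their subsolutions by formulas, in which a vector $u\in[0,1]^S$ replaces $v$. The formulas also have parameters $\epsilon$, $\lambda$, and $\eta$. From now on, for $g\in[-1,1]^S$, we write
\[
\hat g_s=\lambda_{c(s)}(r_s-u_s)+(1-\lambda_{c(s)})g_s.
\]

The formula $\Sus(Y)$ says that there are a vector $g\in[-1,1]^S$, mixed actions $x_s\in X$, and sets $D_s\subseteq Y$ with the following properties. For every $s\in Y$, we have $\hat g_s\geq-\epsilon$. For every $s\in Y$ and $b\in B$, the distribution $p=\delta(s,x_s,b)$ satisfies
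\begin{gather}
p\cdot u\geq u_s+\eta\quad\lor\quad\bigl(p\cdot u\geq u_s\ \land\ p(D_s)=1\bigr),\label{eq:s1}\\
g_s\leq p(S\setminus D_s)+\sum_{t\in D_s}p(t)\hat g_t.\label{eq:s2}
\end{gather}

The formula $\Step(Y,Z,z)$ says that there are a vector $g\in[-1,1]^S$ with $\hat g_z\geq\epsilon$, and mixed actions $x_s\in X$, with the following property. For every $s\in Y\setminus Z$ and $b\in B$, the distribution $p=\delta(s,x_s,b)$ satisfies $p\cdot u\geq u_s+\eta$ or
\begin{equation}\label{eq:step}
p\cdot u\geq u_s\ \land\ p(Y)=1\ \land\ \Bigl(p(Z)\geq\eta\ \lor\ g_s\leq\sum_{t\in Y\setminus Z}p(t)\hat g_t\Bigr).
\end{equation}

To each of Problems~\ref{pb:sv}--\ref{pb:nv}, we associate a formula $\Psi_i(u,\epsilon,\lambda,\eta)$.
\begin{enumerate}
\item $\Psi_1$ is $u_{s_0}\geq\alpha+\eta$.
\item $\Psi_2$ holds if $\Psi_1$ does. It also holds if $u_{s_0}\geq\alpha$ and there are a set $Y$ and distinct states $z_1,\dots,z_m\in Y$, with $z_m=s_0$, satisfying $\Sus(Y)$ and each $\Step(Y,\{z_1,\dots,z_{i-1}\},z_i)$.
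\item $\Psi_3$ holds if $\Psi_1$ does, or if $u_{s_0}\geq\alpha$ and some $Y\ni s_0$ satisfies $\Sus(Y)$.
\item $\Psi_4$ is $u_{s_0}\geq\alpha$.
\end{enumerate}

The next lemma shows that it is enough to certify $u\leq v$.

\begin{lemma}\label{lm:onesided}
The answer to Problem~$i$ is positive if and only if
\[
\HH\epsilon,\lambda,\eta\quad\exists u\in[0,1]^S\quad u\leq v\ \land\ \Psi_i(u,\epsilon,\lambda,\eta).
\]
\end{lemma}

\begin{proof}
The statement is immediate for the value problems, and whenever $v_{s_0}\neq\alpha$. We assume $v_{s_0}=\alpha$ and treat Problem~\ref{pb:ss}. The proof for Problem~\ref{pb:ns} is obtained by omitting the ladder.

\subp{From a strategy to a certificate}
By \Cref{thm:char}, there are a sustainable set $Y$ and a ladder in $Y$ ending at $s_0$. Take $u=v$. Let $\epsilon$ be at most half of each positive value required by the ladder. By \Cref{thm:value}, under $\HH\lambda$, the discounted values of the finitely many auxiliary games involved are within $\epsilon/2$ of their values. In each of these games, take a subsolution from \Cref{lm:sub} with $\gamma=\epsilon/2$, together with its moves. In the release game, set $D_s=D(s,x_s)$.

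Finitely many mixed actions have now been chosen. Let $\eta$ be smaller than all the resulting positive numbers of the form $\cons_{s,b}(x_s)$ or $\delta(s,x_s,b)(Z)$. Non-critical actions then satisfy $p\cdot u\geq u_s+\eta$. Critical actions satisfy the second alternative of \eqref{eq:s1} in the release game, and \eqref{eq:step} in the critical games. Finally, \eqref{eq:s2} is the subsolution inequality of $\RG(Y)$. Thus, $\Psi_2$ holds.

\subp{From a certificate to a strategy}
Fix $\epsilon,\lambda,\eta$, and a vector $u\leq v$ satisfying $\Psi_2$. Since $v_{s_0}=\alpha$, the formula $\Psi_1$ fails. We thus have witnesses $Y$ and $z_1,\dots,z_m$, and $s_0$ belongs to
\[
E=\{s\in S\mid u_s=v_s\}.
\]
We show that the certificate can be restricted to $Y'=Y\cap E$.

Let $s\in E$, let $x_s$ be one of the mixed actions of the certificate at $s$, and let $p=\delta(s,x_s,b)$. We have
\[
p\cdot v\geq p\cdot u\geq u_s=v_s.
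\]
Hence, all the constraints $\cons_{s,b}(x_s)$ are non-negative. If $b$ is critical, both inequalities are equalities. This implies that $\Supp(p)\subseteq E$ and that the alternative $p\cdot u\geq u_s+\eta$ fails.

For the witnesses of $\Sus(Y)$ and $s\in Y'$, \eqref{eq:s1} therefore gives $D(s,x_s)\subseteq D_s\cap E$. In particular, $x_s\in P_s(Y')$. Since $\hat g\leq1$, inequality \eqref{eq:s2} remains true when $D_s$ is replaced by its subset $D(s,x_s)$. Moreover, $r-u=r-v$ on $E$. Thus, $g$ restricts to a subsolution of $\RG(Y')$. By \Cref{lm:sub}, all discounted values of that game are at least $-\epsilon$.

Now consider the witnesses of $\Step(Y,Z,z_i)$, where $z_i\in E$, and let $s\in Y'\setminus Z$. Every critical action satisfies \eqref{eq:step}, so $x_s\in P_s(Y')$ and $p(Z)=p(Z\cap E)$. If this probability is positive, the action leads to $\top$ in $\CG(Y',Z\cap E)$, and the required inequality is just $g_s\leq1$. If it is zero, the last alternative of \eqref{eq:step} is the required inequality. Hence, $z_i$ has discounted value at least $\epsilon$ in $\CG(Y',Z\cap E)$.

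We have obtained a set $Y'$ and a sequence ending at $s_0$, consisting of those $z_i$ that lie in $E$, which satisfy these discounted bounds. There are finitely many possible pairs of a set and a sequence. For each pair, the bounds form a semi-algebraic condition on $(\epsilon,\lambda)$. Therefore, a single pair satisfies them under $\HH\epsilon,\lambda$. By \Cref{thm:value}, for all small $\epsilon$, its release game has values at least $-3\epsilon/2$, and each state of its sequence has value at least $\epsilon/2$ in the corresponding critical game. The pair is thus a sustainable set with a ladder, and \Cref{thm:char} gives a hyperoptimal strategy.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of membership in \Cref{thm:main}]
Fix $\epsilon,\lambda,\eta$, and let $U$ be the set of vectors $u\in[0,1]^S$ satisfying $\Psi_i$. The witnesses range over compact sets, and the conditions are conjunctions and disjunctions of non-strict polynomial inequalities. Hence, $U$ is compact.

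Let $\lambda'$ be a second vector of discount factors, for the game $\GG$ itself. By \Cref{thm:value}, under $\HH\theta,\lambda'$, we have $v\leq v^{\lambda'}+\theta\leq v+2\theta$. By compactness, $U$ contains a vector $u\leq v$ if and only if
\[
\HH\theta,\lambda'\quad\exists u\in U\quad u\leq v^{\lambda'}+\theta.
\]
Furthermore, $u\leq v^{\lambda'}+\theta$ holds if and only if there are $y\in[0,1]^S$ and mixed actions $x'_s\in X$ such that
\begin{equation}\label{eq:low}
u\leq y+\theta\quad\text{and}\quad y_s\leq\lambda'_{c(s)}r_s+(1-\lambda'_{c(s)})\,\delta(s,x'_s,b)\cdot y\quad\text{for all }s,b.
\end{equation}
Indeed, every such $y$ is at most $v^{\lambda'}$, and $y=v^{\lambda'}$ satisfies the second condition for some $x'_s$ because $X$ is compact. By \Cref{lm:onesided}, the answer to Problem~$i$ is thus positive if and only if
\[
\HH\epsilon,\lambda,\eta,\theta,\lambda'\quad\exists u,y,x'\quad\Psi_i\land\eqref{eq:low}.
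\]

We encode the sets $Y$ and $D_s$ and the states $z_i$ by variables in $\{0,1\}$, and take a disjunction over $m\leq|S|$. Membership in $X$ is expressed by $x(a)=\prod_jx_j(a_j)$ with $x_j\in\Dist(A_j)$, using auxiliary variables for the partial products. Since $\delta$ is given as a table, the formula after the $\HH$ prefix is existential, of polynomial size, and of degree at most $4$. We clear denominators and apply \Cref{lm:inf}.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

We reduce from ETR-INV, which is $\ER$-complete~\cite{AAM22}. It asks whether a set of equations of the forms $\xi_i=1$, $\xi_i+\xi_j=\xi_l$, and $\xi_i\xi_j=1$ has a solution in $[1/2,2]^n$. We take a second copy $\xi'$ of the variables. To each equation, we associate a polynomial $q(\xi,\xi')$, namely $\xi_i-1$, $\xi_i+\xi_j-\xi_l$, or $\xi_i\xi'_j-1$. With further variables $e_0,\dots,e_m$ and $e'_0,\dots,e'_m$, consider the system
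\begin{gather}
e_0,e'_0<1/2,\qquad e_{i+1},e'_{i+1}<e_ie'_i\quad(i<m),\label{eq:g1}\\
|\xi_i-\xi'_i|<e_m,\qquad 1/2-e_m<\xi_i<2+e_m\quad(i\leq n),\label{eq:g2}\\
|q(\xi,\xi')|<e_m\quad\text{for every equation $q$ of the instance}.\label{eq:g3}
\end{gather}
It is a conjunction of inequalities $g>0$, where each $g$ is affine in the unprimed variables and affine in the primed ones.

\begin{lemma}\label{lm:gadget}
For some $m$ polynomial in $n$, the following holds. If the instance has a solution, the system has a solution with all variables in $[0,2]$. Otherwise, every non-negative assignment makes some $g$ negative.
\end{lemma}

\begin{proof}
Given a solution $\xi$, take $\xi'=\xi$, $e_0=e'_0=1/4$, and $e_{i+1}=e'_{i+1}=e_i^2/2$.

Conversely, suppose that a non-negative assignment satisfies every inequality $g\geq0$. Then $e_m\leq2^{-2^m}$. Let $\psi(e)$ say that the non-strict versions of \eqref{eq:g2} and \eqref{eq:g3} have a solution when $e_m=e$. This formula is monotone in $e$, so it holds at $2^{-2^m}$. Its size is polynomial in $n$, since there are $O(n^3)$ possible equations. Choosing $m$ by \Cref{lm:inf}, we get $\HH e\;\psi$. By compactness, $\psi(0)$ holds, so the instance has a solution.
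\end{proof}

\begin{proof}[Proof of hardness in \Cref{thm:main}]
Let $J=n+m+1$. The team has two members, each with actions $0,\dots,J$. A distribution $x$ of the first member assigns the number $2J\,x(i)$ to the $i$-th unprimed variable, for $1\leq i\leq J$. The second member assigns the primed variables in the same way. These assignments are non-negative, and every assignment in $[0,2]$ can be obtained.

Let $g(a,a')$ be the value of $g$ under the pure actions $a,a'$. Under independent distributions $x,x'$, the value of $g$ is $\sum_{a,a'}x(a)x'(a')g(a,a')$. Let $\Gamma>0$ be an integer bound on all the $|g(a,a')|$. The opponent selects an inequality $g$. The game then moves to an absorbing state of reward $1$ with probability
\begin{equation}\label{eq:lottery}
\frac14+\frac{g(a,a')}{4\Gamma}\in[0,1/2],
\end{equation}
and to an absorbing state of reward $0$ otherwise. Priorities are irrelevant in this game. By \Cref{lm:gadget} and compactness of $X$, the value is larger than $1/4$ if the instance has a solution, and smaller than $1/4$ otherwise. This is a reduction to each of the four problems.
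\end{proof}

\section{Model Checking IRATL}\label{sec:iratl}

The logic IRATL~\cite{RandAlone} is interpreted on finite concurrent stochastic game structures, whose states are labelled by atomic propositions. Its formulas are built from these propositions by Boolean connectives and by operators
\[
\team{C}^{\rho}_{\omega}\,\psi,
\qquad\text{where }\psi\text{ is }\mathsf X\phi,\ \ \mathsf G\phi,\ \text{ or }\ \phi\,\mathsf U\,\phi'.
\]
Here, $C$ is a set of players, and $\rho\in\{\mathsf{ind},\mathsf{sh}\}$ tells whether their randomness is independent or shared. The mode $\omega$ is $\mathsf{sure}$, $\mathsf{almost}$, $\mathsf{limit}$, or a rational threshold. We allow both ${>}\alpha$ and ${\geq}\alpha$ as thresholds.

A threshold operator holds if some strategy of $C$ makes the probability of $\psi$ meet the threshold against all strategies of the other players. The mode $\mathsf{almost}$ is ${\geq}1$, the mode $\mathsf{limit}$ asks for value $1$, and the mode $\mathsf{sure}$ asks that all possible outcomes of some strategy satisfy $\psi$. We write IRATL$^*$ for the extension in which $\psi$ is any LTL formula over state formulas. As before, the transition function is given as a table.

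\begin{theorem}\label{thm:iratl}
Model checking IRATL is $\PER$-complete under polynomial-time many-one reductions, and hence in $\PSPACE$. Model checking IRATL$^*$ is decidable in doubly exponential space.
\end{theorem}

\begin{proof}
We first give the algorithm, and then the reduction.

\subp{Upper bounds}
We label the states with the state subformulas that they satisfy, from the innermost outwards. Consider $\team{C}^\rho_\omega\psi$, where the state subformulas of $\psi$ have been replaced by propositions. In the mode $\mathsf{sure}$, randomisation is of no use, and the algorithms for ATL and ATL$^*$ apply. They take polynomial and doubly exponential time, respectively~\cite{ATL}.

In the other modes, take a deterministic parity automaton for $\psi$. It has constant size for IRATL, and at most doubly exponential size for IRATL$^*$~\cite{VW94,Piterman07}. Form its product with the game structure. The state of the automaton is determined by the history, so the product has the same strategies and winning probabilities as the original game. We merge the players outside $C$ into one opponent, and merge those of $C$ into one team member if $\rho=\mathsf{sh}$ or $C=\emptyset$. We obtain a team game with a parity payoff.

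The mode ${>}\alpha$ is now Problem~\ref{pb:ss}, the modes ${\geq}\alpha$ and $\mathsf{almost}$ are Problem~\ref{pb:ns}, and the mode $\mathsf{limit}$ is Problem~\ref{pb:nv}. By \Cref{thm:main}, one $\ER$ query per state and subformula suffices. The queries have polynomial size for IRATL and doubly exponential size for IRATL$^*$. Both bounds follow, using $\ER\subseteq\PSPACE$.

\subp{Lower bound}
Consider a polynomial-time machine with an ETR-INV oracle, and an input to it. By adding unused variables, we may assume that all queries on that input have the same variables $\xi_1,\dots,\xi_n$. We unfold the computation into a polynomial-size circuit made of constants, NAND gates, and oracle gates. An oracle gate has one input for each of the $O(n^3)$ possible equations. It is true when the equations whose inputs are true have a common solution in $[1/2,2]^n$.

We build a game structure with the three players of \Cref{sec:lower}. The opponent has an action for every inequality of \eqref{eq:g1} and \eqref{eq:g2}, and for every inequality \eqref{eq:g3} associated with a possible equation. There is one state per gate, labelled $\mathsf{gate}$, and there are two absorbing states, labelled $\mathsf{win}$ and $\mathsf{lose}$.
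\begin{itemize}
\item A constant moves to $\mathsf{win}$ if it is true, and to $\mathsf{lose}$ otherwise.
\item A NAND gate moves to each of its two inputs with probability $1/2$.
\item At an oracle gate, suppose that the opponent selects $g$. The play moves to $\mathsf{win}$ with probability \eqref{eq:lottery}. If $g$ comes from an equation $q$, it moves to the input gate for $q$ with probability $1/2$. The remaining probability goes to $\mathsf{lose}$.
\end{itemize}
Let $\phi_0=\mathsf{win}$ and
\[
\phi_{i+1}=\team{1,2}^{\mathsf{ind}}_{>1/4}\ \mathsf X\bigl(\mathsf{win}\lor(\mathsf{gate}\land\lnot\phi_i)\bigr).
\]
The size of $\phi_i$ is linear in $i$. We show by induction that a gate of depth less than $i$ satisfies $\phi_i$ if and only if it is true, where constants have depth $0$.

For constants, this is immediate. At a NAND gate, the probability of success exceeds $1/4$ exactly when some input is false. At an oracle gate, an inequality associated with a false input gives success probability at least $1/2$. Every other inequality $g$ gives success probability larger than $1/4$ exactly when the team's assignment satisfies $g>0$. By \Cref{lm:gadget}, the team can satisfy all of these inequalities if and only if the gate is true.

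The machine therefore accepts if and only if the output gate satisfies $\phi_i$, where $i$ is the number of gates.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM22} M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow. The art gallery problem is $\exists\mathbb R$-complete. \emph{J. ACM}, 69(1), 2022.

\bibitem{dAF03} L.~de Alfaro and M.~Faella. Information flow in concurrent games. In \emph{ICALP}, 2003.

\bibitem{dAHK07} L.~de Alfaro, T.~A. Henzinger, and O.~Kupferman. Concurrent reachability games. \emph{Theor. Comput. Sci.}, 386(3), 2007.

\bibitem{dAHM03} L.~de Alfaro, T.~A. Henzinger, and R.~Majumdar. Discounting the future in systems theory. In \emph{ICALP}, 2003.

\bibitem{ATL} R.~Alur, T.~A. Henzinger, and O.~Kupferman. Alternating-time temporal logic. \emph{J. ACM}, 49(5), 2002.

\bibitem{Hyper} A.~Asadi, L.~Brice, and T.~A. Henzinger. Beyond optimality: Hyperoptimal strategies in concurrent games. arXiv:2611.39856, 2026.

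\bibitem{AC26} A.~Asadi and K.~Chatterjee. The computational complexity of concurrent stochastic games: Exact value and approximation. arXiv:2611.30447, 2026.

\bibitem{BPR06} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem{BK76} T.~Bewley and E.~Kohlberg. The asymptotic theory of stochastic games. \emph{Math. Oper. Res.}, 1(3), 1976.

\bibitem{BBL22} B.~Bordais, P.~Bouyer, and S.~Le Roux. Optimal strategies in concurrent reachability games. In \emph{CSL}, 2022.

\bibitem{BBL23} B.~Bordais, P.~Bouyer, and S.~Le Roux. Sub-game optimal strategies in concurrent games with prefix-independent objectives. arXiv:2301.10697, 2023.

\bibitem{RandAlone} L.~Brice, T.~A. Henzinger, A.~Montaseri, A.~Shafiee, and K.~S. Thejaswini. Randomise alone, reach as a team. arXiv:2603.07094, 2026.

\bibitem{LimitSure} L.~Brice, T.~A. Henzinger, A.~Montaseri, A.~Shafiee, and K.~S. Thejaswini. Limit-sure winning in team games without shared randomness. arXiv:2610.13569, 2026.

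\bibitem{Dicey} L.~Brice, T.~A. Henzinger, and K.~S. Thejaswini. Dicey games: Shared sources of randomness in distributed systems. In \emph{LICS}, 2026.

\bibitem{BC09} P.~B\"urgisser and F.~Cucker. Exotic quantifiers, complexity classes, and complete problems. \emph{Found. Comput. Math.}, 9(2), 2009.

\bibitem{Canny88} J.~Canny. Some algebraic and geometric computations in PSPACE. In \emph{STOC}, 1988.

\bibitem{FTV98} J.~Flesch, F.~Thuijsman, and O.~J. Vrieze. Simplifying optimal strategies in stochastic games. \emph{SIAM J. Control Optim.}, 36(4), 1998.

\bibitem{GH10} H.~Gimbert and F.~Horn. Solving simple stochastic tail games. In \emph{SODA}, 2010.

\bibitem{GZ10} H.~Gimbert and W.~Zielonka. Blackwell-optimal strategies in priority mean-payoff games. arXiv:1006.1402, 2010.

\bibitem{Hansen19} K.~A. Hansen. The real computational complexity of minmax value and equilibrium refinements in multi-player games. \emph{Theory Comput. Syst.}, 63, 2019.

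\bibitem{KMSW17} S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and D.~Wojtczak. On strong determinacy of countable stochastic games. In \emph{LICS}, 2017.

\bibitem{LMO08} F.~Laroussinie, N.~Markey, and G.~Oreiby. On the expressiveness and complexity of ATL. \emph{Log. Methods Comput. Sci.}, 4(2), 2008.

\bibitem{Martin98} D.~A. Martin. The determinacy of Blackwell games. \emph{J. Symb. Log.}, 63(4), 1998.

\bibitem{MN81} J.-F. Mertens and A.~Neyman. Stochastic games. \emph{Int. J. Game Theory}, 10(2), 1981.

\bibitem{NeymanTools} A.~Neyman. Real algebraic tools in stochastic games. In \emph{Stochastic Games and Applications}. Kluwer, 2003.

\bibitem{Neyman03} A.~Neyman. Stochastic games: Existence of the minmax. In \emph{Stochastic Games and Applications}. Kluwer, 2003.

\bibitem{Piterman07} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{Log. Methods Comput. Sci.}, 3(3), 2007.

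\bibitem{VW94} M.~Y. Vardi and P.~Wolper. Reasoning about infinite computations. \emph{Inf. Comput.}, 115(1), 1994.

\end{thebibliography}

\end{document}
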